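\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,xspace}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obser}[theorem]{Observation}
\newcommand{\cd}{\textsc{Cluster Deletion}\xspace}
\newcommand{\vc}{\textsc{Vertex Cover}\xspace}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\gain}{\mathrm{gain}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}

\title{Cluster Deletion Below Factor Two in Nearly Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cluster deletion asks for the fewest edges whose removal leaves a disjoint union of cliques. Its best known approximation ratio has been 2 since 2018, and it is at least as hard to approximate as vertex cover. We prove a converse: a ratio of $2-\eta$ for vertex cover gives a ratio of $2-\Omega(\eta)$ for cluster deletion. We also speed up the vertex cover computations that this reduction needs. The result is a randomized algorithm for cluster deletion that runs in nearly linear time and has ratio $2-\Omega(1/\sqrt{\log\omega})$, where $\omega$ is the clique number. This matches Karakostas's bound for vertex cover. A deterministic version has ratio $2-\Omega(\log\log\omega/\log\omega)$ and runs in polynomial time.
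\end{abstract}

\section{Introduction}
One way to cluster a graph is to change it as little as possible until the clusters can be read off as its components. In \cd, edges may be removed but not added, and every component must end up a clique. This is a natural model when two dissimilar objects should never share a cluster. The problem is NP-hard and is a basic special case of correlation clustering with hard constraints. We study how well it can be approximated, and how quickly.

\paragraph{Previous work.}
Charikar, Guruswami, and Wirth~\cite{cgw} obtained ratio 4 by rounding a linear program, and Veldt, Gleich, and Wirth~\cite{vgw} lowered this to 2. Later work aimed at speed. Veldt~\cite{veldt22} gave a combinatorial 4-approximation, which Balmaseda, Xu, Cao, and Veldt~\cite{bxcv} turned into a deterministic 3-approximation running in $O(m^{1.5})$ time on graphs with $m$ edges. Cao and Xu~\cite{repulsion} recently reached expected ratio 2 in linear time with a procedure called \emph{Repulsion}.

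Under the Unique Games Conjecture, every constant ratio below 2 is NP-hard to achieve~\cite{caoxu,akv,adriaens}. The reason is an approximation-preserving reduction from \vc. (A recent preprint~\cite{openai} announces that the hardness of \vc holds without the conjecture.) Ratios below 2 are known for restricted inputs. For example, ratio $1.92$ is achievable in $n^{O(\omega)}$ time on graphs with $n$ nodes and clique number $\omega$~\cite{caoxu}.

\paragraph{Motivating questions.}
These hardness results leave room only for ratios $2-o(1)$. For \vc such ratios are classical. Bar-Yehuda and Even~\cite{bye} achieved $2-\Omega(\log\log n/\log n)$, and Karakostas~\cite{karakostas} achieved $2-\Omega(1/\sqrt{\log n})$ by semidefinite programming. Is \cd as easy to approximate as \vc? Covering the induced two-edge paths of a graph by edges is a \vc problem, but deleting such a cover need not leave cliques, and the extra deletions made by pivoting~\cite{veldt22,bxcv} can far exceed a saving of $o(1)$. A second question is whether going below 2 requires giving up the speed of the combinatorial methods.

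\paragraph{Our contributions.}
We answer both questions.
\begin{itemize}
\item We give an algorithm for \cd with expected ratio $2-\Omega(1/\sqrt{\log\omega})$ and expected runtime $\tilde O(n+m)$ on every graph (Theorem~\ref{thm:main}).
\item We show that any algorithm with ratio $2-\eta(N)$ for \vc on $N$ nodes yields ratio $2-\eta(12\omega)/2000$ for \cd (Theorem~\ref{thm:reduction}). The two problems therefore admit the same polylogarithmic savings below 2 (Theorem~\ref{thm:equiv}).
\item We derandomize the reduction, obtaining ratio $2-\Omega(\log\log\omega/\log\omega)$ in deterministic polynomial time (Theorem~\ref{thm:det}).
\item We attain ratio $2-\Omega(1/\sqrt{\log N})$ for \vc in $\tilde O(N^2)$ time (Theorem~\ref{thm:vc}).
\end{itemize}

The reduction starts from Repulsion. If its output costs nearly twice the optimum, then it keeps few edges that an optimal solution deletes. We prove that such a clustering can be improved by solving \vc inside a single neighborhood. Useful neighborhoods are common enough to be found by sampling. Our results are theoretical: the constants are large, and the fastest algorithm uses rectangular matrix multiplication.

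\section{Preliminaries and Related Work}
The input is a simple undirected graph $G=(V,E)$ with $n$ nodes, $m$ edges, and clique number $\omega$. We write $D_v$ for one plus the degree of $v$. An \emph{open wedge} is an induced path on three nodes, and its two nonadjacent nodes are its \emph{ends}. The notation $\tilde O$ hides polylogarithmic factors, and $\log x$ means $\max\{1,\log_2x\}$. In Section~\ref{sec:fast}, an arithmetic operation or a Gaussian sample counts as one step.

\subsection{Cluster Deletion}
A \emph{clustering} $\cP$ is a partition of $V$ into cliques. It \emph{keeps} the edges inside clusters and \emph{deletes} the others, and $\cost(\cP)$ is the number it deletes. For the analysis we fix an optimal clustering $\cK$, of cost $\OPT$. Let $\err(\cP)$ be the number of edges that $\cP$ keeps and $\cK$ deletes. Exactly $\OPT-\err(\cP)$ edges are then deleted by both.

\subsection{Vertex Cover}
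Let $\tau(H)$ be the size of a minimum vertex cover of $H$. Removing from a set $U\subseteq V$ a vertex cover of the complement of $G[U]$ leaves a clique of $G$.

Let $\eta$ be an efficiently computable nonincreasing function with values in $(0,1/2]$. An algorithm has \emph{gap} $\eta$ if it always returns a vertex cover, and on each $N$-node graph $H$ this cover has size at most $(2-\eta(N))\tau(H)$ with probability at least $1/2$. Gap $\Omega(1/\sqrt{\log N})$ is achievable in polynomial time~\cite{karakostas}, and gap $\Omega(\log\log N/\log N)$ in deterministic polynomial time~\cite{bye}.

\subsection{Repulsion}
Algorithm~\ref{alg:rep} is the procedure of Cao and Xu~\cite{repulsion}, written with a single random order. It extends the random greedy algorithm for \vc analyzed by Veldt~\cite{veldt24}. A processed node is adjacent to the rest of its block, so the output is a clustering. Processing $x$ only requires moving $x$ and some of its neighbors to a new block, so the runtime is $O(n+m)$.

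\begin{algorithm}[ht]
\caption{$\textsc{Repulsion}(G)$}\label{alg:rep}
\begin{algorithmic}[1]
\STATE $\cP\gets\{V\}$
\FOR{$x\in V$ in uniformly random order}
\STATE Split the block of $x$ into $x$ with its neighbors in that block, and the remainder (if any)
\ENDFOR
\STATE Return $\cP$
\end{algorithmic}
\end{algorithm}

\section{Improved Approximation Analysis}
Throughout this section, $\cA$ is a \vc algorithm with gap $\eta$. We set $\eta_0=\eta(12\omega)$ and $\alpha=2-\eta_0$.

\subsection{Splitting Lemma}
We need the factor-two guarantee for Repulsion in a form that records its slack.

\begin{lemma}\label{lem:split}
The output of Algorithm~\ref{alg:rep} satisfies $\E[\cost(\cP)+2\,\err(\cP)]\le2\,\OPT$.
\end{lemma}
\begin{proof}
Give each edge weight $\varphi=1$ if $\cK$ keeps it and $\varphi=-1$ otherwise. Since $\cK$ deletes an edge of every open wedge, the two edges of a wedge have total weight at most 0.

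Fix an intermediate partition, and let $U$ be the set of unprocessed nodes. For $x\in U$, let $B_x$ be the set of edges that would be newly cut if $x$ came next. These are the edges $uw$ for which $x,u,w$ is an open wedge with ends $x,w$ inside one block. Both ends of such a wedge lie in $U$, because each has a non-neighbor in its block. The wedge contributes $uw$ to $B_x$ and $ux$ to $B_w$. Hence
\begin{equation}\label{eq:step}
\sum_{x\in U}\varphi(B_x)\le0.
\end{equation}
The next node is uniform in $U$, so the edges deleted over the whole run have expected weight at most 0. Their weight equals $\cost(\cP)-2(\OPT-\err(\cP))$.
\end{proof}

\subsection{Repairing a Clustering}
To \emph{insert} a clique $C$ into $\cP$, we remove its nodes from their clusters and make $C$ a new cluster. Moves of this kind were used for correlation clustering by Cohen-Addad et al.~\cite{local}. We accept only those that also keep $\err$ under control.

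Let $P_v$ be the cluster of $v$, and let $p_v=|P_v|$. Suppose that inserting $C$ restores $a$ deleted edges and deletes $b$ kept edges. With $c_Q=|C\cap Q|$ for $Q\in\cP$, we have $a=(|C|^2-\sum_Qc_Q^2)/2$ and $b=\sum_Qc_Q(|Q|-c_Q)$. Define
\begin{equation}\label{eq:gain}
\gain(C)=a-2b=\frac12|C|^2+\frac32\sum_{Q\in\cP}c_Q^2-2\sum_{u\in C}p_u.
\end{equation}
The insertion lowers $\cost$ by $a-b$ and raises $\err$ by at most $a$, which gives the following.

\begin{obser}\label{obs:gain}
Inserting $C$ lowers both $\cost(\cP)$ and $2\,\cost(\cP)+\err(\cP)$ by at least $\gain(C)$.
\end{obser}

Order the clusters by increasing size, breaking ties by an identifier. Let $L_v$ be the set of neighbors of $v$ in clusters earlier than $P_v$, and let $S_v=\{u\in L_v:p_u\le p_v/4\}$. We build three kinds of \emph{candidate} cliques at $v$.
\begin{itemize}
\item \textbf{Gather.} Run $\cA$ on the complement of $G[L_v]$. The candidate is $L_v$ minus the cover.
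\item \textbf{Merge.} Consider each cluster $Q$ with $|Q|>p_v/4$ and $|Q\cap L_v|\ge|Q|/2$. Find a maximal matching of non-edges between $P_v$ and $Q$. The unmatched nodes of $P_v\cup Q$ form a candidate.
\item \textbf{Absorb.} In the complement of $G[P_v\cup S_v]$, replace each node of $P_v$ by four pairwise nonadjacent copies with the same neighbors, and run $\cA$. The candidate consists of the nodes of $S_v$ outside the cover and the nodes of $P_v$ with some copy outside the cover.
\end{itemize}
A call to $\cA$ \emph{succeeds} if it returns an $\alpha$-approximate cover. Each call above succeeds with probability at least $1/2$. On a graph with $N\le12\omega$ nodes this follows from the gap. If $N>12\omega$, then $\tau\ge2N/3$, because independent sets in these graphs have at most $4\omega$ nodes. Every cover then has ratio at most $3/2\le\alpha$.

Let $g_v(\cP)$ be the expectation, over the randomness of $\cA$, of the maximum of 0 and the gains of the candidates at $v$. The next lemma is the core of the reduction.

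\begin{lemma}\label{lem:repair}
For every clustering $\cP$ and every $\varepsilon\in(0,1]$,
\[
\sum_{v\in V}\frac{g_v(\cP)}{D_v}\ge\frac{\varepsilon}{960}\Big((1-2\varepsilon)\,\cost(\cP)-\alpha\,\OPT-450\,\err(\cP)\Big).
\]
\end{lemma}
\begin{proof}
Let $K_v$ be the cluster of $v$ in $\cK$, and define
\[
r_v=|P_v\setminus K_v|,\qquad \sigma_v=|L_v|-\alpha|L_v\setminus K_v|,\qquad T_v=(L_v\setminus S_v)\cap K_v.
\]
Every edge deleted by $\cP$ is counted in exactly one set $L_v$. Therefore
\begin{equation}\label{eq:sums}
\sum_v\sigma_v\ge\cost(\cP)-\alpha\,\OPT,\qquad\text{and also}\qquad\sum_vr_v=2\,\err(\cP).
\end{equation}
Call $v$ \emph{good} if $r_v\le p_v/25$, and \emph{bad} otherwise. We will choose a charge $\chi_v\ge0$ for each node so that $s_v=\sigma_v-\chi_v$ satisfies
\begin{equation}\label{eq:local}
g_v(\cP)\ge s_v(s_v+p_v)/960\qquad\text{whenever }s_v>0.
\end{equation}
It suffices to find one candidate whose gain is at least $s_v(s_v+p_v)/480$ when its call to $\cA$, if any, succeeds. Write $p=p_v$.

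\emph{Case 1: $\sigma_v\ge5p$.} Set $\chi_v=0$. The set $L_v\setminus K_v$ is a vertex cover in the Gather instance, so a successful call gives a clique $C$ with $|C|\ge\sigma_v\ge5p$. Each $u\in C$ has $p_u\le p$. By~\eqref{eq:gain},
\[
\gain(C)\ge|C|^2/2-2p|C|\ge|C|^2/10\ge s_v(s_v+p)/12.
\]

\emph{Case 2: $\sigma_v<5p$ and $v$ is bad.} Set $\chi_v=125r_v$. This exceeds $5p$, so $s_v<0$.

\emph{Case 3: $\sigma_v<5p$, $v$ is good, and $T_v$ contains a good node $u$.} Set $\chi_v=0$. Let $Q=P_u$ and $q=|Q|$, so that $p/4<q\le p$. At least $24q/25$ nodes of $Q$ lie in $K_u=K_v$, and hence in $L_v$. Thus Merge considers $Q$. Every non-edge has an endpoint outside $K_v$, so the matching has size $\mu\le r_v+r_u\le(p+q)/25$. The candidate has gain
\[
(p-\mu)(q-\mu)-2\mu(p+q-2\mu)\ge pq-3\mu(p+q)\ge pq-\frac3{25}(p+q)^2\ge\frac{pq}4\ge\frac{p^2}{16},
\]
where we used $(p+q)^2\le25pq/4$. For $0<s_v<5p$, this is at least $s_v(s_v+p)/480$.

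\emph{Case 4: $\sigma_v<5p$, $v$ is good, and all nodes of $T_v$ are bad.} Set $\chi_v=8r_v+|T_v|$. Write the Absorb candidate as $C=(P_v\setminus R)\cup J$, with $R\subseteq P_v$ and $J\subseteq S_v$. The nodes outside $K_v$, together with their copies, form a vertex cover in this instance. A successful call therefore gives
\[
4|R|+|S_v|-|J|\le\alpha\big(4r_v+|S_v\setminus K_v|\big).
\]
Since $\alpha\ge1$, we have $\sigma_v\le|S_v|-\alpha|S_v\setminus K_v|+|T_v|$. Together with $\alpha\le2$, this shows that $|J|-4|R|\ge s_v$. Now apply $(p+x)^2\ge p^2+2px$ to the terms $|C|^2$ and $c_{P_v}^2$ in~\eqref{eq:gain}, and drop the other squares:
\begin{align*}
\gain(C)&\ge\Big(\frac{p^2}2+p|J|-p|R|\Big)+\Big(\frac{3p^2}2-3p|R|\Big)-2p(p-|R|)-\frac{p|J|}2\\
&=\frac p2\big(|J|-4|R|\big)\ge\frac{ps_v}2.
\end{align*}
For $0<s_v<5p$, this is at least $s_v(s_v+p)/12$. We have now proved~\eqref{eq:local}.

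\emph{Total charge.} Fix a bad node $u$, and consider the nodes $v$ in Case 4 with $u\in T_v$. They are good, lie in $K_u$, and satisfy $p_u\le p_v<4p_u$. Suppose two of them, $v$ and $v'$, lie in different clusters, with $P_{v'}$ earlier. Then $p_{v'}\ge p_u>p_v/4$, so $v'$ is a good node of $T_v$, which is impossible in Case 4. Thus they all lie in one cluster, and there are fewer than $4p_u<100r_u$ of them. It follows that
\begin{equation}\label{eq:charge}
\sum_v\chi_v\le(125+100)\sum_vr_v=450\,\err(\cP).
\end{equation}

\emph{Summing up.} Every node satisfies
\[
\frac{g_v(\cP)}{D_v}\ge\frac{\varepsilon}{960}\big(s_v-\varepsilon(D_v-p_v)\big).
\]
Indeed, if the right side is positive, then $s_v>0$ and $s_v+p_v\ge\varepsilon D_v$, so~\eqref{eq:local} applies. Sum over $v$ and use~\eqref{eq:sums}, \eqref{eq:charge}, and $\sum_v(D_v-p_v)=2\,\cost(\cP)$.
\end{proof}

\subsection{Reducing Cluster Deletion to Vertex Cover}
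Building the candidates at $v$ takes about $D_v^2$ steps. The factor $1/D_v$ in Lemma~\ref{lem:repair} lets us do this rarely for nodes of high degree, as in Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{$\textsc{RepelAndRepair}(G)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE $\cP\gets\textsc{Repulsion}(G)$
\FOR{$\lceil31n/\eta(12n)\rceil$ iterations}
\STATE Choose $v\in V$ uniformly at random
\STATE With probability $1/D_v$, build the candidates at $v$ and insert one of largest gain, provided that gain is positive
\ENDFOR
\STATE Return $\cP$
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:reduction}
Algorithm~\ref{alg:main} returns a clustering of expected cost at most
\[
\Big(2-\frac{\eta(12\omega)}{2000}\Big)\OPT.
\]
If $\cA$ has expected runtime $O(N^2t(N))$ for a nondecreasing function $t\ge1$, then Algorithm~\ref{alg:main} has expected runtime $O\big((n+m)\,t(4n)/\eta(12n)\big)$.
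\end{theorem}
\begin{proof}
Consider the random clustering $\cP$ at the start of an iteration, and let $\Gamma=2\,\OPT-\E[\cost(\cP)]$. By Lemma~\ref{lem:split} and Observation~\ref{obs:gain}, $\Gamma$ is nonnegative and never decreases, and $\E[2\,\cost(\cP)+\err(\cP)]\le4\,\OPT$. The last inequality says that $\E[\err(\cP)]\le2\Gamma$.

Suppose that $\Gamma<\eta_0\OPT/2000$. Lemma~\ref{lem:repair} with $\varepsilon=\eta_0/16$ gives
\begin{equation}\label{eq:progress}
\E\Big[\sum_v\frac{g_v(\cP)}{D_v}\Big]\ge\frac{\varepsilon}{960}\big((\eta_0-4\varepsilon)\OPT-901\Gamma\big)\ge\frac{\varepsilon}{960}\cdot\frac{\eta_0\OPT}4=\frac{\eta_0^2\,\OPT}{61440}.
\end{equation}
The iteration increases $\Gamma$ by at least $1/n$ times the left side. There are at least $31n/\eta_0$ iterations, and $31/61440>1/2000$. Hence $\Gamma$ reaches $\eta_0\OPT/2000$.

For the runtime, store the edges in a hash table and the clusters as doubly linked lists with sizes and node labels. Gather and Absorb each call $\cA$ on at most $4D_v$ nodes. Merge considers at most $8D_v/p_v$ clusters and spends $O(p_v^2)$ time on each. Evaluating~\eqref{eq:gain} and inserting $C$ take $O(|C|)$ time. The work at $v$ is thus $O(D_v^2\,t(4n))$. An iteration performs it with probability $1/(nD_v)$, and $\sum_vD_v=n+2m$.
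\end{proof}

Taking $\cA$ to be Karakostas's algorithm already gives ratio $2-\Omega(1/\sqrt{\log\omega})$ in polynomial time. We next remove the randomness from the reduction. The weights $\varphi$ in Lemma~\ref{lem:split} are unknown to the algorithm, so we carry along a distribution of small support, as in the work of Buchbinder and Feldman~\cite{bf}.

\begin{theorem}\label{thm:det}
If $\cA$ runs in deterministic polynomial time, then ratio $2-\eta(12\omega)/2000$ for \cd is achievable in deterministic polynomial time. In particular, so is ratio $2-\Omega(\log\log\omega/\log\omega)$.
\end{theorem}
\begin{proof}
A \emph{state} of Algorithm~\ref{alg:rep} consists of the partition and the set $U$ of unprocessed nodes. Its \emph{cut vector} in $\{0,1\}^E$ marks the edges between blocks. Starting from the initial state, we maintain an explicit distribution on states for $n$ rounds. In each round, first divide the probability of each state equally among its $|U|$ successors. By~\eqref{eq:step}, the expected $\varphi$-weight of the cut edges does not increase. Then reduce the support to at most $m+1$ states while preserving the expected cut vector, and therefore the expected weight. This amounts to passing from a nonnegative solution of $m+1$ linear equations to a basic one, which takes polynomial time. The equations have $0/1$ coefficients, so by Cramer's rule a round multiplies the common denominator of the probabilities by at most $n\,(m+1)!$. All numbers thus have polynomial length.

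At the end, some clustering in the support has $\cost+2\,\err\le2\,\OPT$. Starting from each clustering in the support, insert candidates of positive gain until no node has one, and return the cheapest result. Each run makes at most $m$ insertions. Consider the final clustering $\cP$ of the run from that particular start, and let $\Gamma=2\,\OPT-\cost(\cP)$. Observation~\ref{obs:gain} gives $0\le\err(\cP)\le2\Gamma$, and every $g_v(\cP)$ is zero. Hence $\Gamma<\eta_0\OPT/2000$ would contradict~\eqref{eq:progress}. For the last claim, take $\cA$ from~\cite{bye}.
\end{proof}

Combined with the construction of Cao and Xu~\cite{caoxu}, these theorems tie the two problems together in both directions.

\begin{theorem}\label{thm:equiv}
Fix $a>0$. \cd has a polynomial-time approximation with ratio $2-\Omega(1/\log^an)$ if and only if \vc does. This holds for deterministic algorithms, and also for randomized algorithms with expected ratios.
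\end{theorem}
\begin{proof}
An algorithm with expected ratio $2-\eta$ has ratio at most $2-\eta/2$ with probability at least $\eta/4$, by Markov's inequality. The best of $O(1/\eta)$ runs therefore has gap $\eta/2$, and Theorems~\ref{thm:reduction} and~\ref{thm:det} give one direction.

Conversely, let $H$ have $N$ nodes. Form $G$ from the complement of $H$ by adding $N^2$ nodes adjacent to all other nodes. Isolating a minimum vertex cover of $H$ shows that $\OPT\le(N^2+N)\tau(H)$. In any clustering of $G$, the nodes of $H$ separated from a given added node form a vertex cover of $H$. If the clustering has cost $z$, the smallest of these covers has size at most $z/N^2$. A ratio of $\rho\le2$ on $G$ thus gives a ratio of at most $\rho+2/N$ on $H$.
\end{proof}

\section{Faster Algorithms for Vertex Cover}\label{sec:fast}
For Algorithm~\ref{alg:main} to run in nearly linear time, we need $\cA$ to run in $\tilde O(N^2)$ time on an $N$-node graph $H$, even if $H$ is dense. As in~\cite{karakostas}, the main task is to find a large independent set when $\tau(H)$ is close to $N/2$, using the geometry of Arora, Rao, and Vazirani~\cite{arv}. We replace the semidefinite program with matrix multiplicative weights~\cite{ak} and Sherman's chaining theorem~\cite{sherman}. The use of violated path inequalities as feedback follows Kolmogorov~\cite{kolmogorov} and Lau, Tung, and Wang~\cite{ltw}. A related signed framework for the bipartiteness ratio appears in~\cite{syy}. Where those algorithms compute flows, we need only maximal matchings, and we can compute polynomially many of these at once.

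\subsection{Many Maximal Matchings}
Fix an order of the edges of $H$. For a node set $S$, let $M(S)$ be the greedy maximal matching of $H[S]$ in this order. We use the familiar fact that a random prefix of the greedy process leaves a sparse graph (compare~\cite{bfs}). We also use Coppersmith's theorem~\cite{coppersmith} that an $N\times b$ matrix and a $b\times N$ matrix can be multiplied in $\tilde O(N^2)$ operations when $b\le N^{0.17}$. See~\cite{liu} for related connections between matchings and matrix products.

\begin{lemma}\label{lem:batch}
Let $S_1,\dots,S_b$ be node sets, where $b\le N^{0.1}$. If the edge order is uniformly random and independent of these sets, then all $M(S_j)$ can be computed in $\tilde O(N^2)$ expected time.
\end{lemma}
\begin{proof}
For each set, run the greedy process on the first $q=\lceil N^{1.5}\rceil$ edges. If $H$ has at most $q$ edges, we are done. Otherwise fix $j$, and let $f_i$ count the edges of $H[S_j]$ with both endpoints unmatched after $i$ edges have been scanned. Given the past, the next edge is added with probability at least $f_i/N^2$. At most $N/2$ edges are ever added and $f_i$ is nonincreasing, so $\E[f_q]\le N^3/(2q)\le N^{1.5}$.

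Let $F$ be the $N\times b$ matrix whose $j$th column indicates the nodes of $S_j$ that are still unmatched. Compute $FF^{\top}$ and discard each edge whose entry is zero, since no matching can still use it. At most $bN^{1.5}$ edges remain in expectation. Finishing all $b$ greedy processes on them takes $O(b^2N^{1.5})$ expected time.
\end{proof}

\subsection{Finding a Large Independent Set}
Consider $\nu$ points $z_a\in\mathbb R^d$ of norm at most 2. A \emph{matching cover} assigns to each $g\in\mathbb R^d$ a set $\cM(g)$ of node-disjoint arcs on these points such that
\begin{enumerate}
\item[(i)] $\langle z_b-z_a,g\rangle\ge1/10$ for every $(a,b)\in\cM(g)$;
\item[(ii)] $\cM(-g)$ is $\cM(g)$ with all arcs reversed;
\item[(iii)] $\E|\cM(g)|\ge\nu/10$ when $g$ is a standard Gaussian vector.
\end{enumerate}
A \emph{walk along} $(g_1,\dots,g_k)$ is a sequence $a_0,\dots,a_k$ with $(a_{i-1},a_i)\in\cM(g_i)$ for all $i$.

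\begin{theorem}[Sherman~\cite{sherman}; see also~\cite{kolmogorov}]\label{thm:chain}
There are absolute constants $\ell,C>0$ such that the following holds for all sufficiently large $\nu$. There is a distribution $\mathcal D$ on sequences of at most $C\sqrt{\log\nu}$ vectors, samplable in time polynomial in $d$ and $\log\nu$, such that for every matching cover, the expected number of walks along $(g_1,\dots,g_k)\sim\mathcal D$ with $\|z_{a_k}-z_{a_0}\|^2\ge\ell$ is at least $\nu^{0.96}$.
\end{theorem}

Sherman's general statement gives $\nu e^{-O(R^2)}$ walks of at most $R$ steps with squared distance $\Omega(R^2/\log\nu)$. We have taken $R$ to be a small multiple of $\sqrt{\log\nu}$. We call the walks counted in Theorem~\ref{thm:chain} \emph{far}, and we set
\[
\nu=2N,\qquad\kappa=C\sqrt{\log\nu},\qquad\lambda=\frac{\ell}{2\kappa},\qquad\beta=\beta(N)=\frac{c_0}{\sqrt{\log N}},
\]
where the constant $c_0\in(0,1/100]$ is small enough that $\beta\le\lambda/6400$.

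For the rest of this subsection, assume that $\tau(H)<(1/2+\beta)N$. Let $s\in\{\pm1\}^N$ be $-1$ exactly on a minimum vertex cover. Our $\nu$ points are the \emph{signed nodes} $\pm u$. Any quantity indexed by nodes extends to signed nodes by negation, so $s_{-u}=-s_u$, and $\mathbf e_{-u}=-\mathbf e_u$ for the standard basis vectors. Let $Q_{a,b}=(\mathbf e_a-\mathbf e_b)(\mathbf e_a-\mathbf e_b)^{\top}$. If $X$ is the Gram matrix of vectors $x_u$, then
\[
\langle Q_{a,b},X\rangle=\|x_a-x_b\|^2\qquad\text{and}\qquad s^{\top}Q_{a,b}\,s=(s_a-s_b)^2\in\{0,4\}.
\]
Nonzero vectors $z_u$ of dimension $O(\log N)$ form a \emph{sketch} of $X$ if, for all signed nodes $a,b$,
\[
0.9\|z_a-z_b\|^2\le\|x_a-x_b\|^2\le1.1\|z_a-z_b\|^2.
\]
Taking $b=-a$ gives the same bounds for norms.

\begin{lemma}\label{lem:oracle}
Let $N$ be sufficiently large. Given a sketch of a Gram matrix $X$ with trace $N$, in $\tilde O(N^2)$ expected time we can find, with probability $1-O(1/N)$, either an independent set of size at least $\beta N$, or a symmetric matrix $Y$ with $\tilde O(N)$ nonzero entries such that
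\[
\langle Y,X\rangle\ge N,\qquad s^{\top}Ys\le N/4,\qquad\|Y\|=O(\log N).
\]
\end{lemma}
\begin{proof}
\emph{Step 1: norms.} Let $Z_+=\{u:\|z_u\|^2>2\}$ and $Z_-=\{u:\|z_u\|^2<1/2\}$. If one of the sets $Z_\pm$ has at least $N/100$ nodes, return
\[
Y=\pm300\Big(I_{Z_\pm}-\frac{|Z_\pm|}NI\Big),
\]
where $I_Z$ is the diagonal indicator matrix of $Z$. Then $s^{\top}Ys=0$ and $\langle Y,X\rangle\ge300\cdot0.45|Z_\pm|\ge N$. From now on, $Z=Z_+\cup Z_-$ has fewer than $N/50$ nodes.

\emph{Step 2: long edges.} Draw a fresh random edge order. For a vector $g$, split the nodes into two sets $S,S'$ by the sign of $\langle z_u,g\rangle$, and let $M_g=M(S)\cup M(S')$. We ignore the null set of $g$ for which some inner product vanishes. Note that $M_{-g}=M_g$ and that the unmatched nodes of each side are independent. Call an edge $uv$ \emph{long} if $\|z_u+z_v\|^2>\lambda$. Call $g$ \emph{useful} if one side has at least $\beta N$ unmatched nodes or $M_g$ has at least $N/100$ long edges.

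Sample $\lceil\log N\rceil$ standard Gaussian vectors, and suppose that one of them, $g$, is useful. If a side has at least $\beta N$ unmatched nodes, return them. Otherwise $|M_g|>(1/2-\beta)N$, and we return
\[
Y=\frac{200}{\lambda}\sum_{uv\in M_g}Q_{u,-v}.
\]
The long edges give $\langle Y,X\rangle\ge N$, and $\|Y\|\le400/\lambda$. An edge contributes to $s^{\top}Ys$ only if both its endpoints are in the cover. At most $\tau(H)-|M_g|<2\beta N$ edges of $M_g$ do so, and hence $s^{\top}Ys\le1600\beta N/\lambda\le N/4$.

If useful vectors have Gaussian measure at least $1/2$, we miss them with probability at most $1/N$. We may therefore analyze the last step assuming that their measure is below $1/2$.

\emph{Step 3: far walks.} We collect far walks whose underlying node sets are disjoint. Let $R$ consist of $Z$ and all nodes on the walks collected so far. We stop once $|R|>N/25$.

Define $\cM_R(g)$ as follows. Take each edge $uv\in M_g$ that is not long, avoids $R$, and has $|\langle z_u,g\rangle|,|\langle z_v,g\rangle|\ge1/10$. If $\theta$ is the common sign of these two inner products, include the arcs $(-\theta u,\theta v)$ and $(-\theta v,\theta u)$. We claim that this is a matching cover while $|R|\le N/25$. The points from $Z$ meet no arcs and can be moved to the origin, so the norm condition holds. Properties (i) and (ii) are immediate. If $g$ is not useful, then $|M_g|\ge0.49N$, so at least $0.44N$ of its edges are not long and avoid $R$. For $u\notin Z$, the Gaussian $\langle z_u,g\rangle$ has variance at least $1/2$, so its absolute value is below $1/10$ with probability at most $0.2/\sqrt\pi<0.12$. Therefore $\E|\cM_R(g)|\ge2(0.22-0.12)N=\nu/10$, which is (iii).

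In one \emph{trial}, we take a fresh sample from $\mathcal D$ and follow the arcs of $\cM_R$ from every signed node. There are at most $\nu$ walks. By Theorem~\ref{thm:chain}, conditional on earlier trials, at least $\nu^{0.96}/2$ of them are far with probability at least $\nu^{-0.04}/2$. A signed node occupies a given position in at most one walk, so a node lies on at most $2(\kappa+1)$ walks. We can thus greedily collect a $1/(2(\kappa+1)^2)$ fraction of the far walks with disjoint node sets. After $O(N^{0.04}\kappa^2)$ such productive trials we have $|R|>N/25$. By a Chernoff bound, $\lceil N^{0.09}\rceil$ trials suffice with probability $1-O(1/N)$.

We now have $w\ge N/(50(\kappa+1))$ walks. Return
\[
Y=\frac{3N}{\ell w}\sum_{(a_0,\dots,a_k)}\Big(Q_{a_0,a_k}-\sum_{i=1}^kQ_{a_{i-1},a_i}\Big).
\]
Each summand has inner product at least $0.9\ell-1.1\kappa\lambda=0.35\ell$ with $X$, so $\langle Y,X\rangle\ge N$. If $s$ differs at the two ends of a walk, it differs across one of its arcs, so $s^{\top}Ys\le0$. The summands have disjoint supports and norm at most $4(\kappa+1)$, so $\|Y\|=O(\kappa^2)=O(\log N)$.

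\emph{Runtime.} Neither the sampled vectors nor the matchings $M_g$ depend on $R$. We can therefore sample the vectors for Step 2 and for all $\lceil N^{0.09}\rceil$ trials in advance, independently of the edge order. They define at most $N^{0.1}$ node sets, so one application of Lemma~\ref{lem:batch} gives all the matchings. The remaining work takes $\tilde O(N^{1.1})$ time.
\end{proof}

\begin{lemma}\label{lem:indep}
There is an algorithm with expected runtime $\tilde O(N^2)$ that returns an independent set of any $N$-node graph $H$. If $\tau(H)<(1/2+\beta(N))N$, this set has size at least $\beta(N)N$ with probability at least $1/2$.
\end{lemma}
\begin{proof}
For $N$ below a constant, use exhaustive search. Otherwise let $\rho=O(\log N)$, with $\rho\ge1$, be the bound on $\|Y\|$ in Lemma~\ref{lem:oracle}. Set $\gamma=1/(2\rho^2)$ and $T=\lceil7\ln N/\gamma\rceil$. Start with $A=0$ and perform $T$ rounds as follows.

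Let $W$ be a Taylor polynomial for $e^{-A/2}$ of degree $O(\|A\|+\log N)$, so that each eigenvalue has relative error at most $N^{-2}$. Let $X=NW^2/\tr W^2$. We do not form these matrices. Instead, we multiply $W$ by a Gaussian matrix with $O(\log N)$ rows and scale the product to have squared Frobenius norm $N$. By the Johnson--Lindenstrauss lemma, its columns form a sketch of $X$ with probability $1-O(1/N)$. This takes $\tilde O(N)$ time, since $A$ has $\tilde O(N)$ nonzero entries and $\|A\|\le\gamma\rho T=\tilde O(1)$. Now apply Lemma~\ref{lem:oracle}. If it gives an independent set, return that set. If it gives $Y$, replace $A$ by $A+\gamma Y$. If it gives neither, or if all rounds end, return the empty set. The expected runtime is $\tilde O(N^2)$ on every input.

Suppose that $\tau(H)<(1/2+\beta)N$. With probability $1-O(T/N)\ge1/2$, no sketch and no application of Lemma~\ref{lem:oracle} fails. We show that in this event not all $T$ rounds can produce a matrix. The matrix $X^*=Ne^{-A}/\tr e^{-A}$ is within $O(1/N)$ of $X$ in trace norm, so each $Y$ has $\langle Y,X^*\rangle\ge0.9N$. The Golden--Thompson inequality and the bound $e^{-\gamma Y}\preceq I-\gamma Y+\gamma^2\rho^2I$ give
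\[
\tr e^{-A-\gamma Y}\le\tr\big(e^{-A}e^{-\gamma Y}\big)\le(1-0.9\gamma+0.5\gamma)\tr e^{-A}.
\]
After $T$ rounds we would have $\tr e^{-A}\le Ne^{-0.4\gamma T}$. On the other hand, the least eigenvalue of $A$ would be at most $s^{\top}As/N\le\gamma T/4$, so $\tr e^{-A}\ge e^{-\gamma T/4}$. This forces $0.15\gamma T\le\ln N$, contrary to the choice of $T$.
\end{proof}

\subsection{Overall Guarantee and Runtime}
To pass to general graphs, we use an approximate version of the Nemhauser--Trotter reduction~\cite{nt}.

\begin{theorem}\label{thm:vc}
\vc has an algorithm with gap $\beta(N)/2=\Omega(1/\sqrt{\log N})$ and expected runtime $\tilde O(N^2)$.
\end{theorem}
\begin{proof}
Write $\tau=\tau(H)$ and $\beta=\beta(N)$. Form the bipartite graph with a left and a right copy of each node, joining opposite copies of adjacent nodes. Run $j=\lceil2/\beta\rceil$ phases of the Hopcroft--Karp algorithm~\cite{hk}. In $O(jN^2)$ time, this gives a matching $M$ with no augmenting path of at most $2j-1$ edges. Note that $|M|\le2\tau$.

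Let $A_0$ be the set of unmatched left nodes. For $1\le i\le j$, let $B_i$ be the set of neighbors of $A_{i-1}$ that lie in no earlier $B_{i'}$. All nodes of $B_i$ are matched; let $A_i$ be their partners. Choose $i$ with $|B_i|\le|M|/j$. Then $B_1\cup\dots\cup B_i$, together with the left nodes outside $A_0\cup\dots\cup A_{i-1}$, is a vertex cover of the bipartite graph. Its size is $|M|+|B_i|\le(2+\beta)\tau$.

Let $V_2$ and $V_1$ be the sets of nodes of $H$ with two copies and exactly one copy in this cover. Then
\[
2|V_2|+|V_1|\le(2+\beta)\tau,
\]
and every edge of $H$ that avoids $V_2$ lies inside $V_1$. Apply Lemma~\ref{lem:indep} to $H[V_1]$ to get an independent set $J$, and return the cover $V_2\cup(V_1\setminus J)$.

Suppose first that $\tau(H[V_1])<(1/2+\beta)|V_1|$. Since $\beta(|V_1|)\ge\beta$, we have $|J|\ge\beta|V_1|$ with probability at least $1/2$. The cover then has size at most $(1-\beta)(2|V_2|+|V_1|)\le(2-\beta)\tau$. Otherwise $|V_1|\le2\tau/(1+2\beta)\le2(1-\beta)\tau$, and the cover has size at most
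\[
\frac{2|V_2|+|V_1|}2+\frac{|V_1|}2\le\Big(2-\frac\beta2\Big)\tau.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ and an algorithm for \cd that runs in $\tilde O(n+m)$ expected time and returns a clustering of expected cost at most
\[
\Big(2-\frac{c}{\sqrt{\log\omega}}\Big)\OPT.
\]
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:reduction} with $\cA$ from Theorem~\ref{thm:vc}. Both $t(4n)$ and $1/\eta(12n)$ are polylogarithmic in $n$, and $\eta(12\omega)=\Omega(1/\sqrt{\log\omega})$.
\end{proof}

By Markov's inequality, the best of $O(\log^{3/2}n)$ independent runs meets this bound with high probability, with $c/2$ in place of $c$.

\section{Conclusion}
Savings below factor 2 transfer from \vc to \cd, and a saving of order $1/\sqrt{\log n}$ is available in nearly linear time. By Theorem~\ref{thm:equiv}, lowering the exponent $1/2$ in polynomial time is the same task for the two problems. Two questions remain open. Our reduction loses a factor of 2000 in the saving, which we have not optimized, and we do not know whether any loss is needed. Our deterministic algorithm is also much slower than the $O(m^{1.5})$-time 3-approximation of~\cite{bxcv}. Can a ratio below 2 be reached deterministically in nearly linear time?

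\end{document}
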